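\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tG}{\widetilde G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[On the category of oriented Grassmannians]{On the Lusternik--Schnirelmann category of oriented Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lusternik--Schnirelmann category of the Grassmann manifold $\tG_{n,k}$ of oriented $k$-planes in $\R^n$ is $\lfloor k/2\rfloor(n-k)+O(k\log(n/k))$, uniformly for $3\le k\le n/2$, and that its topological complexity is twice this, with an error of the same order. For $k=3$ we find the exact category for every $n$ other than $n=4^s+2$ ($s\ge2$), where it is determined up to $1$. We also find the exact category for infinitely many $n$ when $k=4$ and $k=5$.
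\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Write $\tG_{n,k}$ for the manifold of oriented $k$-planes in $\R^n$, and $G_{n,k}$ for the manifold of unoriented ones. Both have dimension $k(n-k)$, and by passing to orthogonal complements one may assume $n\ge2k$. The \emph{Lusternik--Schnirelmann category} $\cat(X)$ of a space $X$ is the least $M$ such that $X$ is covered by $M+1$ open sets, each contractible in $X$. The \emph{topological complexity} $\TC(X)$ \cite{Farber} is the least $M$ such that $X\times X$ is covered by $M+1$ open sets, on each of which the two projections to $X$ are homotopic. (Several of the papers cited below use values larger by one.) These invariants are bounded below by the cup-length and the zero-divisor cup-length respectively, and this is one of the main reasons for studying the algebra $H^*(\tG_{n,k};\Z_2)$.

For $k=1$ and $k=2$ the manifold $\tG_{n,k}$ is a sphere and a complex quadric, and both invariants are known. For $k\ge3$ they have remained unknown (see the introduction of \cite{JOPS}), apart from small cases such as $\cat(\tG_{6,3})=3$ \cite{MimuraSugata}.

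For $k=3$ the mod $2$ cohomology algebra is described in \cite{BC,CP2,JP,MW}. Its cup-length was computed for all $n$ by Colovi\'c and Prvulovi\'c \cite{CP1}, following work of Fukaya \cite{Fukaya} and others. It equals $2^t-3$ for $n=2^t-1$, and keeps that value until $n$ is about $3\cdot2^{t-1}$. For $k=4$ the mod $2$ cup-length was recently computed by Suboti\'c \cite{Subotic}, and it is less than $4n/3$. Zero-divisor cup-lengths for $k=3,4$ are studied in \cite{CPR,JOPS}. For general $k\geq4$ there is the rational cup-length, used by Korba\v s \cite{Korbas}, which is at most a quarter of the dimension. The available upper bounds for the category are essentially half of the dimension. So the known lower and upper bounds are a constant factor apart.

We remove this factor for all $k$ at once. For a positive integer $m$, let $\nu_2(m)$ be the exponent of $2$ in $m$, and let $\alpha(m)$ be the number of ones in its binary expansion (with $\alpha(0)=0$). Let
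\[d_{j,l}=(jl)!\prod_{i=0}^{j-1}\frac{i!}{(l+i)!}\]
be the degree of the Grassmannian of complex $j$-planes in $\mathbb C^{j+l}$.

\begin{theorem}\label{main}
Let $k\ge3$ and $n\ge2k$, and put $j=\lfloor k/2\rfloor$, $l=\lfloor(n-k)/2\rfloor$ and $\nu=\nu_2(d_{j,l})$.
\begin{itemize}
\item[(a)] If $k$ is odd, then $2jl-\nu+1\le\cat(\tG_{n,k})\le j(n-k)+1$.
\item[(b)] If $k$ is even and $n$ is odd, then $2jl-\nu\le\cat(\tG_{n,k})\le2jl+1$.
\item[(c)] If $k$ and $n$ are even, then $2jl-\nu-1\le\cat(\tG_{n,k})\le2jl-1$.
\item[(d)] In all cases, $4jl-2\nu-\alpha(jl)-2\le\TC(\tG_{n,k})\le2j(n-k)+2$.
\end{itemize}
\end{theorem}

The number $\nu$ is small (Lemma \ref{nu}), and we obtain the following.

\begin{corollary}\label{asymptotic}
For $k\ge3$ and $n\ge2k$,
\begin{align*}
-\tfrac k2\big(5+\log_2\tfrac nk\big)&\le\cat(\tG_{n,k})-\lfloor k/2\rfloor(n-k)\le1,\\
-k\big(5+\log_2\tfrac nk\big)-1&\le\TC(\tG_{n,k})-2\lfloor k/2\rfloor(n-k)\le2.
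\end{align*}
In particular, $\cat(\tG_{n,k})\sim\lfloor k/2\rfloor(n-k)$ and $\TC(\tG_{n,k})\sim2\lfloor k/2\rfloor(n-k)$ as $n\to\infty$, uniformly in $k$.
\end{corollary}

Thus the dimensional upper bound is asymptotically sharp for even $k$, while for a fixed odd $k$ it is too large by the factor $k/(k-1)$. The Catalan number $d_{2,l}$ is odd when $l+1$ is a power of two, so Theorem \ref{main} also gives exact values:
\[\cat(\tG_{2^t+2,4})=2^{t+1}-5,\qquad\cat(\tG_{2^t+3,5})=2^{t+1}-3\qquad(t\ge3).\]
For $k=3$ we have an almost complete answer.

\begin{theorem}\label{three}
Let $n\ge6$.
\begin{itemize}
\item[(a)] If $\nu_2(n-2)$ is odd, or if $n=6$, then $\cat(\tG_{n,3})=n-3$.
\item[(b)] If $\nu_2(n-2)$ is even and $n-2$ is not a power of $4$, then $\cat(\tG_{n,3})=n-2$. This includes all odd $n$.
\item[(c)] In the remaining cases $n=4^s+2$, $s\ge2$, the category is $n-3$ or $n-2$.
\end{itemize}
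\end{theorem}

We have not been able to decide between the two values in (c).

The lower bounds come from the first Pontryagin class $p_1$. Its powers are nonzero up to high degree, and its reduction mod $2$ is the product $w_2^2$. We show that a factor $p_1$ can be counted twice in a cup-length estimate, at a total cost of one for each factor of $2$ in the product. This is a $2$-adic counterpart of the category weight of Fadell and Husseini \cite{FH} and of its extension by Farber and Grant \cite{FG}. The upper bounds come from the Becker--Gottlieb transfer. Section \ref{prelim} collects background and computes two characteristic numbers. Sections \ref{lower} and \ref{upper} prove the two halves of Theorem \ref{main}. Section \ref{kthree} proves Theorem \ref{three}, with the help of Steenrod operations.

\section{Some preliminaries on sectional category and Grassmann manifolds}\label{prelim}

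For a fibration $q:E\to B$, the sectional category $\secat(q)$ is the least $M$ such that $B$ is covered by $M+1$ open sets over which $q$ has sections. If $B$ is connected and $E$ is contractible, then $\secat(q)=\cat(B)$. For the free path fibration $X^{[0,1]}\to X\times X$ it equals $\TC(X)$. We use the following standard facts for finite complexes (see \cite{Schwarz,CLOT,Farber}).
\begin{itemize}
\item[(S1)] $\secat(q)\le M$ if and only if the fibrewise join of $M+1$ copies of $q$ has a section. A join of $c_i$-connected spaces is $\big(\sum(c_i+2)-2\big)$-connected.
\item[(S2)] Suppose that the fibre of $q$ is connected with fundamental group $\Z_2$, and let $x\in H^2(B;\Z_2)$ be the primary obstruction to a section. Then the fibre of the $(M+1)$-fold join is $2M$-connected with $\pi_{2M+1}=\Z_2$, and the primary obstruction for the join is $x^{M+1}$.
\item[(S3)] $\TC(X)\le2\cat(X)$.
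\end{itemize}

Let $\widetilde\gamma$ and $\gamma$ be the canonical bundles over $\tG_{n,k}$ and $G_{n,k}$. The symbols $w_i$ and $p_i$, without an argument, denote the Stiefel--Whitney and Pontryagin classes of $\widetilde\gamma$. Recall that $p_1\equiv w_2^2\pmod2$. Define homogeneous polynomials $g_r$ of degree $r$ by
\[g_0+g_1+g_2+\cdots=(1+w_2+\cdots+w_k)^{-1}.\]
In $H^*(\tG_{n,k};\Z_2)$ we have $g_r=w_r(\widetilde\gamma^\perp)$, which vanishes for $r>n-k$.

The oriented frame bundle of $\widetilde\gamma$ is the principal $SO(k)$-bundle $V_{n,k}\to\tG_{n,k}$, where $V_{n,k}$ is the Stiefel manifold. This manifold is $(n-k-1)$-connected, and it is the homotopy fibre of the inclusion $\tG_{n,k}\subset BSO(k)$. In particular, if $k\ge3$ and $n-k\ge3$, then $\tG_{n,k}$ is simply connected with $\pi_2=\Z_2$, and $w_2$ is the primary obstruction for its based path fibration.

\begin{lemma}\label{number}
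For $Y=\tG_{2j+2l,2j}$ with $j,l\ge1$, one has $\langle p_1^{jl},[Y]\rangle=\pm2d_{j,l}$.
\end{lemma}
\begin{proof}
Rationally $p(\widetilde\gamma)p(\widetilde\gamma^\perp)=1$, and the two factors end with the terms $p_j(\widetilde\gamma)$ and $p_l(\widetilde\gamma^\perp)$. These are the defining relations of the cohomology of the complex Grassmannian, so $p_1^{jl}=d_{j,l}\,p_j^l$ rationally. The class $p_j^l$ is the Euler class of $\widetilde\gamma^{\oplus2l}$. This bundle is pulled back from the orientable bundle $\gamma^{\oplus2l}$ over the orientable manifold $G_{2j+2l,2j}$. The orthogonal projections of $2l$ basis vectors form a section of $\gamma^{\oplus2l}$ with exactly one zero, and this zero is nondegenerate. So the Euler number on the double cover $Y$ is $\pm2$.
\end{proof}

\begin{lemma}\label{nu}
In the notation of Theorem \ref{main}, $\nu+\alpha(jl)\le\frac k2\big(4+\log_2\frac nk\big)$.
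\end{lemma}
\begin{proof}
Since $\nu_2(m!)=m-\alpha(m)$, we have
\[\nu+\alpha(jl)=\sum_{i=0}^{j-1}\big(\alpha(l+i)-\alpha(i)\big).\]
The binary digit of value $2^b$ is periodic with period $2^{b+1}$, and it equals $1$ exactly $2^b$ times in each period. Hence it contributes at most $\min\{2^b,j\}$ to this sum, and it contributes nothing if $2^b\ge j+l$. The digits with $2^b\le j$ contribute less than $2j$ in total, and at most $1+\log_2\frac{j+l}j$ other digits contribute. It remains to note that $j\le k/2$ and $(j+l)/j\le n/(k-1)\le2n/k$.
\end{proof}

Corollary \ref{asymptotic} follows from Theorem \ref{main}, this lemma, and the inequalities $2jl\ge j(n-k)-k/2$ and $\alpha(jl)\ge1$.

Over an unoriented Grassmannian put $L=\det\gamma$ and $\rho=\gamma\oplus L$. The bundle $\rho$ has a canonical orientation. For $N\geq0$ let
\[r_N=\langle w_2(\rho)^N,[G_{N+2,2}]\rangle\in\Z_2.\]

\begin{lemma}\label{parity}
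$r_N=1$ if and only if $\nu_2(N+1)$ is even.
\end{lemma}
\begin{proof}
The manifold of pairs of orthogonal lines in $\R^{N+2}$ is the projectivization of $\gamma$. It is also a hypersurface in $\R P^{N+1}\times\R P^{N+1}$, dual to the sum $x+y$ of the two generators. On it $w_2(\rho)=x^2+xy+y^2$. So $r_N$ is the coefficient of $x^{N+1}y^{N+1}$ in $x(x+y)(x^2+xy+y^2)^N$, which is the coefficient of $t^{N+1}$ in $(1+t)(1+t+t^2)^N$.

The middle coefficient of the palindromic polynomial $(1+t+t^2)^N$ is odd, because the sum of all coefficients is odd. Hence $r_N+1$ is the coefficient of $t^{N+1}$ in $(1+t+t^2)^N$. For even $N$ this polynomial is a square, so $r_N=1$. For $N=2M+1$ we have $(1+t)(1+t+t^2)^N=(1+t^3)(1+t^2+t^4)^M$ mod $2$, and the coefficient of $t^{2M+2}$ gives $r_{2M+1}=r_M+1$. The claim follows by induction.
\end{proof}

\section{The lower bounds}\label{lower}

The lower bounds rest on a general divisibility statement.

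\begin{proposition}\label{divisible}
Let $q:E\to B$ be a fibration with $\secat(q)\le M$, and let $I\subset H^*(B;\Z_2)$ be the kernel of $q^*$. Let $u_1,\ldots,u_a,z_1,\ldots,z_b\in H^*(B;\Z)$ be homogeneous classes killed by $q^*$. Suppose that for every $i$ the mod $2$ reduction of $u_i$ lies in $I^2$, and that $H^{|u_i|}(E;\Z)$ has no $2$-torsion. If $2a+b\ge M$, then
\[u_1\cdots u_a\,z_1\cdots z_b\in2^{2a+b-M}H^*(B;\Z).\]
\end{proposition}
\begin{proof}
Choose an open cover $U_0,\ldots,U_M$ of $B$ with sections $s_i:U_i\to E$. For a nonempty set $S\subseteq\{0,\ldots,M\}$, let $E^S$ be the fibre product over $B$ of copies of $E$ indexed by $S$. Let
\[A=\bigoplus_SC^{*-|S|+1}(E^S;\Z)\]
be the total complex of the \v Cech double complex of singular cochains. Its differential combines the singular coboundary with the alternating sum of the pullbacks along the projections $E^S\to E^{S\setminus\{i\}}$. Give it the usual product
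\[(xy)_{i_0<\cdots<i_r}=\sum_{t=0}^r\pm\,x_{i_0\cdots i_t}\smile y_{i_t\cdots i_r}\]
(cf.\ \cite[\S14]{BottTu}). Then $A$ is a torsion-free differential graded ring, and $A/2A$ is the same construction with $\Z_2$ coefficients. The summands with $|S|\ge r+1$ form a subcomplex $F^r$, and
\[F^rF^{r'}\subseteq F^{r+r'},\qquad F^{M+1}=0,\qquad A/F^1=\prod_{i=0}^MC^*(E;\Z).\]

Placing $q^*c$ in each summand with $|S|=1$ defines a map of differential graded rings $\varepsilon:C^*(B;\Z)\to A$. The sections $s_i$ map $A$ to the \v Cech complex of the cover. The composite of this map with $\varepsilon$ is a quasi-isomorphism, by the Mayer--Vietoris principle. So $\varepsilon^*$ is split injective, and it is enough to prove the divisibility in $H^*(A)$.

If a class is killed by $q^*$, then its image under $\varepsilon^*$ dies in $A/F^1$, so it has a representative in $F^1$. This holds both integrally and mod $2$. In particular, each $\varepsilon^*z_i$ has a representative in $F^1$.

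Now let $u=u_i$. Since $u$ reduces into $I^2$, the reduction of $\varepsilon^*u$ is represented by the reduction of some $x\in F^2$. After changing it by a coboundary, an integral cocycle representing $\varepsilon^*u$ takes the form $x+2y$ with $y\in A$. The image $\overline y$ of $y$ in the torsion-free complex $A/F^1$ is then a cocycle, and $2[\overline y]=0$ because $q^*u=0$. The hypothesis on torsion gives $[\overline y]=0$. So after changing $y$ by a coboundary we have $y\in F^1$. Thus $\varepsilon^*u$ has a representative in $F^2+2F^1$.

The product of all these representatives is a cocycle in
\[\sum_{t=0}^a2^tF^{2a+b-t}\subseteq2^{2a+b-M}A,\]
where the inclusion holds because $F^{M+1}=0$. As $A$ is torsion-free, this cocycle is $2^{2a+b-M}$ times a cocycle.
\end{proof}

We now prove the lower bounds in Theorem \ref{main}. Let $X=\tG_{n,k}$ and $M=\cat(X)$. For the based path fibration the torsion hypothesis is automatic, and $I^2$ is the ideal of decomposable classes. So $p_1$ can serve as any of the $u_i$.

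We embed $Y=\tG_{2j+2l,2j}$ in $X$ in at most two steps. If $n-k$ is odd, pass to the planes orthogonal to a fixed unit vector. They form a copy of $\tG_{n-1,k}$, which is the transverse zero set of a section of $\widetilde\gamma$. If $k$ is odd, pass next to the planes containing another fixed unit vector. They form the transverse zero set of a section of $\widetilde\gamma^\perp$, which at this stage has rank $2l$. Let $z\in H^*(X;\Z)$ be the Poincar\'e dual of $Y$. By Lemma \ref{number},
\begin{equation}\label{top}
\langle p_1^{jl}z,[X]\rangle=\pm2d_{j,l}.
\end{equation}
The exponent of $2$ in this number is $\nu+1$.

If $k$ and $n$ are even, then $Y=X$, and Proposition \ref{divisible} with $a=jl$, $b=0$ gives $2jl-M\le\nu+1$. If $k$ is even and $n$ is odd, then $z$ has positive degree, and taking $b=1$ gives $2jl+1-M\le\nu+1$.

If $k$ is odd, then the reduction of $z$ is $w_kg_{2l}$ when $n-k=2l+1$, and $g_{2l}$ when $n-k=2l$. In the second case $2l>k$, so in both cases the reduction is decomposable. We may therefore take $a=jl+1$, $b=0$, and obtain $2jl+2-M\le\nu+1$. This proves the lower bounds in (a), (b) and (c).

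For (d) we use the free path fibration, whose total space is homotopy equivalent to $X$. The bound is trivial for $(n,k)=(6,3)$, where it equals $1$, so assume $n-k\ge4$. Then $H_3(X;\Z)\cong H_3(BSO(k);\Z)$ has no $2$-torsion, and so neither has $H^4(X;\Z)$. The class $u=p_1\otimes1-1\otimes p_1$ vanishes on the diagonal and reduces to $(w_2\otimes1+1\otimes w_2)^2\in I^2$. Moreover,
\[\langle u^{2jl},[Y\times Y]\rangle=\pm\binom{2jl}{jl}(2d_{j,l})^2,\]
and $\nu_2\binom{2m}m=\alpha(m)$. Proposition \ref{divisible} gives $4jl-\TC(X)\le\alpha(jl)+2\nu+2$, as required.

\section{The upper bounds}\label{upper}

Suppose first that $k$ and $n$ are even, so that $\dim X=4jl$. By (S2), the only obstruction to a section of the $2jl$-fold join of the based path fibration is $w_2^{2jl}$. This is the reduction of $p_1^{jl}$, which vanishes by Lemma \ref{number}. Hence $\cat(X)\le2jl-1$, and part (c) of Theorem \ref{main} is proved.

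In the other cases we go through the sectional category of the frame bundle. The following lemma is a variant of estimates of Dranishnikov \cite{Dranishnikov} and Oprea and Strom \cite{OS}, and it uses the same device of enlarging a cover.

\begin{lemma}\label{mix}
Let $X$ be a simply connected finite simplicial complex, and let $V\to X$ be a fibration of sectional category at most $g$. If $V$ is $(d-1)$-connected, $d\ge2$, and $\dim X<2g+2d$, then $\cat(X)\le g+1$.
\end{lemma}
\begin{proof}
Let $U_0,\ldots,U_g$ be an open cover with sections $s_i:U_i\to V$. The sets $X\setminus\bigcup_{i'\ne i}U_{i'}\subseteq U_i$ are closed and pairwise disjoint. Choose pairwise disjoint open neighbourhoods of them, the $i$-th inside $U_i$, and let $U_{g+1}$ be their union. There is a section $s_{g+1}$ over $U_{g+1}$, and every point lies in at least two of $U_0,\ldots,U_{g+1}$. Subdivide $X$ so that every simplex lies in at least two of these sets.

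Let $PV$ be the based path space of $V$, and let $q:PV\to V\to X$ be the composite fibration. Its total space is contractible, and its fibres are connected. The paths ending in $s_i(U_i)$ form a subfibration $Z_i$ of $q$ over $U_i$. Its fibres are homotopy equivalent to $\Omega V$, and so are $(d-2)$-connected.

For a simplex $\sigma$, let $J_\sigma$ be the fibrewise join over $\sigma$ of $g+2$ fibrations, where the $i$-th is $Z_i$ if $\sigma\subseteq U_i$, and is $q$ otherwise. The fibres of $J_\sigma$ are $(2d+2g-2)$-connected, and $J_\tau\subseteq J_\sigma$ when $\tau$ is a face of $\sigma$. Since $\dim X\le2d+2g-1$, induction over the skeleta gives a section of the $(g+2)$-fold join of $q$ that lies in $J_\sigma$ over each $\sigma$. Now apply (S1).
\end{proof}

\begin{proposition}\label{genus}
{\rm(a)} If $k\ge3$ is odd and $n-k\ge2$, then
\[\secat(V_{n,k}\to\tG_{n,k})\le(k-1)(n-k)/2.\]

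{\rm(b)} If $n\ge6$ and $r_{n-3}=0$, then $\secat(V_{n,3}\to\tG_{n,3})\le n-4$.
\end{proposition}
\begin{proof}
Let $g$ be the asserted bound and let $X=\tG_{n,k}$. In both cases $\dim X\le4g+1$.

For a parametrized spectrum $\mathcal E$ over a finite complex $Z$, write $h(Z;\mathcal E)$ for the group of homotopy classes of its sections. Given an oriented $k$-plane bundle $\xi$ over $Z$, form the fibrewise join of $g+1$ copies of its oriented frame bundle. Take the fibrewise unreduced suspension, based at one pole, and let $\mathcal E_\xi$ be the fibrewise suspension spectrum of the result. The other pole defines the \emph{stable Euler class} $e(\xi)\in h(Z;\mathcal E_\xi)$, which is natural in $\xi$. By (S2), the lowest nonzero homotopy group of a fibre of $\mathcal E_\xi$ is $\pi_{2g+2}=\Z_2$, and the image of $e(\xi)$ in $H^{2g+2}(Z;\Z_2)$ is $w_2(\xi)^{g+1}$.

A fibration with $c$-connected fibres over a complex of dimension at most $2c+1$ has a section if its stable Euler class vanishes \cite[Section 3]{KW}. Here $c=2g$, so it suffices to prove that $e(\widetilde\gamma)=0$.

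Let $\pi:P\to X$ be the projectivization of $\widetilde\gamma$, and let $T$ be its vertical tangent bundle. Write $S^T$ for the fibrewise one-point compactification of $T$, and $e_T\in h(P;S^T)$ for the class of the zero section. The fibrewise Pontryagin--Thom construction gives a homomorphism
\[\pi_!:h(P;S^T\wedge\pi^*\mathcal E)\longrightarrow h(X;\mathcal E).\]
The map $z\mapsto\pi_!(e_T\cdot\pi^*z)$ is induced by the fibrewise Becker--Gottlieb transfer followed by $\pi$. That composite is a stable self-map of the sphere spectrum over $X$, whose degree on each fibre is $\chi(\R P^{k-1})=1$ \cite{BG}. It is therefore a fibrewise equivalence. So it suffices to prove that
\begin{equation}\label{vanish}
e_T\cdot\pi^*e(\widetilde\gamma)=0.
\end{equation}

A point of $P$ is an oriented $k$-plane together with a splitting $\Pi\oplus\ell$ into a $(k-1)$-plane and an orthogonal line. Sending it to $\Pi$ defines a map $P\to G_{n,k-1}$. The orientation identifies $\ell$ with $\det\Pi$. Hence $\pi^*\widetilde\gamma$ is the pullback of $\rho=\gamma\oplus L$, and $T=\Hom(\ell,\Pi)$ is the pullback of $T'=\gamma\otimes L$. So the class in (\ref{vanish}) is the pullback of
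\[e_{T'}\cdot e(\rho)\in h(G_{n,k-1};S^{T'}\wedge\mathcal E_\rho).\]
The lowest nonzero homotopy group of a fibre of $S^{T'}\wedge\mathcal E_\rho$ is $\Z_2$, in dimension $2g+k+1$.

In case (a) this number exceeds $\dim G_{n,k-1}=2g+k-1$, so the whole group is zero.

In case (b) it equals $\dim G_{n,2}=2n-4$. The group is then $H^{2n-4}(G_{n,2};\Z_2)$, and our class is $w_2(T')w_2(\rho)^{n-3}$. Since $w_2(T')=w_2(\gamma)$ is dual to $G_{n-1,2}$, this class evaluates to $r_{n-3}=0$.
\end{proof}

Let $k\geq3$ be odd and $d=n-k\ge2$, and put $g=(k-1)d/2$. Then $\dim\tG_{n,k}=2g+d$, so Lemma \ref{mix} and Proposition \ref{genus}(a) give
\[\cat(\tG_{n,k})\le\frac{(k-1)(n-k)}2+1.\]
This is the upper bound in part (a) of Theorem \ref{main}. We have not assumed $n\ge2k$ here, so in part (b) we may apply it to $\tG_{n,n-k}\cong\tG_{n,k}$, and it gives $2jl+1$. Part (d) now follows from (S3). The proof of Theorem \ref{main} is complete.

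\section{The case $k=3$}\label{kthree}

Let $X=\tG_{n,3}$, $n\ge6$. Since $d_{1,l}=1$, Theorem \ref{main}(a) gives $\cat(X)=n-2$ for odd $n$, and $n-3\le\cat(X)\le n-2$ for even $n$. In particular, it gives part (c) of Theorem \ref{three}.

If $\nu_2(n-2)$ is odd, then $r_{n-3}=0$ by Lemma \ref{parity}. We have $3n-9<2(n-4)+2(n-3)$, so Proposition \ref{genus}(b) and Lemma \ref{mix} give $\cat(X)\le n-3$. For $n=6$ we have $X\cong SU(4)/SO(4)$, and $\cat(SU(m)/SO(m))=m-1$ by \cite{MimuraSugata}. This proves part (a).

It remains to prove part (b) for even $n$. In this case
\begin{equation}\label{mu}
n=2\mu+2,\qquad\mu\text{ is even and not a power of }2,\qquad r_{n-3}=1,
\end{equation}
and we must exclude $\cat(X)\le n-3$. The argument is in the spirit of the module category weight of Iwase and Kono \cite{IK}. From now on all cohomology has $\Z_2$ coefficients.

Let $B=BSO(3)$, $D=H^*(B)=\Z_2[w_2,w_3]$ and $\mm=(w_2,w_3)$. The total Steenrod square is given by
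\[\Sq w_2=w_2+w_3+w_2^2,\qquad\Sq w_3=w_3(1+w_2+w_3).\]
It preserves each power of $\mm$, and it extends multiplicatively to $D[w_3^{-1}]$. For $m\ge1$ and $i\in\{0,1\}$ put
\[\mathcal M_m^i=w_3^{-2m}\,\mm^{2m+i},\qquad\omega_m=w_2^{2m-1}w_3^{-2m}g_{2m}.\]
The module $\mathcal M^i_m$ is closed under all Steenrod squares. It is spanned by the monomials $w_2^aw_3^b$ with $a\ge0$, $b\ge-2m$ and $a+b\ge i$. The element $\omega_m$ has degree $-2$. The induction in the next lemma is modelled on Kameko's squaring operation \cite{Kameko}.

\begin{lemma}\label{hit}
If $m\ge3$ is not a power of $2$, then $\omega_m=\sum_{r>0}\Sq^rf_r$ (a finite sum) for some $f_r\in\mathcal M_m^0$ of degree $-2-r$. If moreover $m$ is even, one can take $f_r\in\mathcal M_m^1$.
\end{lemma}
\begin{proof}
Let $m$ be odd. The $g_r$ are the Stiefel--Whitney classes of an oriented virtual bundle, and $g_2=w_2$. So the Wu formula gives
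\[\Sq^2g_{2m}=w_2g_{2m}+\binom{2m-1}2g_{2m+2}=w_2g_{2m}.\]
Both $\Sq^1$ and $\Sq^2$ annihilate the fourth power $w_2^{2m-2}$. They also annihilate $w_3^{-2m}$, since it is a square and $\Sq^1w_3=0$. Therefore
\[\omega_m=\Sq^2\big(w_2^{2m-2}w_3^{-2m}g_{2m}\big).\]
The element in brackets lies in $\mathcal M^0_m$, because $g_{2m}\in\mm^2$.

Now suppose that $\omega_m=\sum\Sq^rf_r$ with $f_r\in\mathcal M^0_m$. We pass from $m$ to $2m$. The identity $\sum g_r=(1+w_2+w_3)(\sum g_r)^2$ gives $g_{4m}=g_{2m}^2+w_2g_{2m-1}^2$, and hence
\[\omega_{2m}=w_2\omega_m^2+\big(w_2^{2m}w_3^{-2m}g_{2m-1}\big)^2.\]
We have $w_2f_r^2\in\mathcal M^1_{2m}$, and by the Cartan formula
\[\Sq^{2r}(w_2f_r^2)=w_2(\Sq^rf_r)^2+(w_2\Sq^{r-1}f_r)^2.\]
It follows that
\[\omega_{2m}=\sum_{r>0}\Sq^{2r}(w_2f_r^2)+y^2\]
for some $y\in\mathcal M^1_m$ of degree $-1$. In each monomial of $y$ the exponent of $w_3$ is odd, and so at least $1-2m$. Thus $w_2w_3^{-1}y^2\in\mathcal M^1_{2m}$. Finally, $y^2=\Sq^1(w_2w_3^{-1}y^2)$.
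\end{proof}

Let $n$ be as in (\ref{mu}), and put $N=n-3=2\mu-1$. Regard a triangulation of $X$ as a subcomplex of $B$. The homotopy fibre $V_{n,3}$ of the inclusion is $(n-4)$-connected. Its group $\pi_{n-3}$ is generated by the sphere obtained by varying the last vector of a frame, and $H^{n-2}(B,X)\cong H^{n-3}(V_{n,3})\cong\Z_2$. Let $\widehat g$ be the nonzero element of this group. The polynomial $g_{n-2}$ vanishes on $X$, and it is nonzero because it contains $w_2^\mu$. So it is the image of $\widehat g$ in $D$.

\begin{lemma}\label{lift}
If $\cat(X)\le N$, then there is a degree-preserving $D$-linear map $\Lambda:\mm^{N+2}\to H^*(B,X)$ which commutes with the Steenrod squares and satisfies $\Lambda(w_2^Ng_{n-2})=w_2^N\widehat g$.
\end{lemma}
\begin{proof}
After a subdivision, $X$ is the union of subcomplexes $A_0,\ldots,A_N$, each contractible in $X$ to the base point $*$. By homotopy extension there are maps $h_i:(B,X)\to(B,X)$, homotopic to the identity as maps of pairs, with $h_i(A_i)=*$. They induce $D$-linear maps $h_i^*:\mm=H^*(B,*)\to H^*(B,A_i)$. For $f_0,\ldots,f_N\in\mm$ put
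\[[f_0,\ldots,f_N]=h_0^*f_0\smile\cdots\smile h_N^*f_N\in H^*(B,X).\]
This bracket is $D$-multilinear and satisfies the Cartan formula.

Suppose that the $f_i$ are monomials whose product lies in $\mm^{N+2}$. Then the bracket has the form $c\,[x_0,\ldots,x_N]$, where $x_i\in\{w_2,w_3\}$ and $c\ne1$ is a monomial. We can exchange any $x_i$ with any variable dividing $c$, because $w_2h_i^*w_3=h_i^*(w_2w_3)=w_3h_i^*w_2$. These exchanges generate all permutations of the variables involved. So the bracket depends only on the product $f_0\cdots f_N$. This defines $\Lambda$, which is $D$-linear and commutes with the squares.

Lastly, $g_{n-2}\in\mm^2$, and $h_N^*g_{n-2}\in H^*(B,A_N)$ is the restriction of $h_N^*\widehat g=\widehat g$. Naturality of the cup product gives $[w_2,\ldots,w_2,g_{n-2}]=w_2^N\widehat g$.
\end{proof}

\begin{lemma}\label{manifold}
There are a compact manifold $W$ of dimension $3n-8$ and a map $\psi:(W,\partial W)\to(B,X)$ such that
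\[w(W)=\psi^*(1+w_2+w_3)^{n-2}\qquad\text{and}\qquad\langle\psi^*(w_2^N\widehat g),[W,\partial W]\rangle=r_N.\]
\end{lemma}
\begin{proof}
Over $G_{n-1,2}$ let $\xi=\Hom(L,\gamma^\perp)$, where the orthogonal complement is taken in $\R^n$. Thus $\xi$ has rank $n-2$. Let $W$ be its disc bundle. A point of $\partial W$ gives an isometric embedding of a fibre of $\rho=\gamma\oplus L$ in $\R^n$, and hence a point of $X$. The resulting map $\partial W\to X$ pulls $\widetilde\gamma$ back to $\rho$, so it extends to a classifying map $\psi:W\to B$ for $\rho$.

A fibre $(D^{n-2},S^{n-3})$ of $(W,\partial W)$ represents the generator of $\pi_{n-2}(B,X)\cong\pi_{n-3}(V_{n,3})$ described above. So $\psi^*\widehat g$ is the Thom class of $\xi$, and the second equality is the definition of $r_N$.

For the first equality, write $w(\gamma)=(1+x)(1+y)$, so that $w(L)=1+x+y$. Then $w(\gamma\otimes\gamma)=w(L)^2$ and $w(\gamma\otimes L)=w(\gamma)$. Therefore
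\[w(W)=w(G_{n-1,2})\,w(\xi)=\frac{w(\gamma)^{n-1}}{w(L)^2}\cdot\frac{w(L)^n}{w(\gamma)}=w(\rho)^{n-2}.\qedhere\]
\end{proof}

We can now finish the proof. Suppose that $\cat(X)\le N$. Since $\mathcal M^1_\mu=w_3^{-(n-2)}\mm^{N+2}$, we may define a linear functional $\varphi$ on the degree $-2$ part of $\mathcal M^1_\mu$ by
\[\varphi\big(w_3^{-(n-2)}f\big)=\langle\psi^*\Lambda(f),[W,\partial W]\rangle,\qquad f\in\mm^{N+2},\quad|f|=3n-8.\]
By Lemmas \ref{lift} and \ref{manifold}, $\varphi(\omega_\mu)=r_N=1$.

On the other hand, let $f\in\mm^{N+2}$ have degree $3n-8-r$ with $r>0$, and put $z=\psi^*\Lambda(f)$. We have
\[\Sq\big(w_3^{-(n-2)}f\big)=w_3^{-(n-2)}(1+w_2+w_3)^{-(n-2)}\Sq f,\]
and so
\[\varphi\Big(\Sq^r\big(w_3^{-(n-2)}f\big)\Big)=\big\langle w(W)^{-1}\Sq z,[W,\partial W]\big\rangle.\]
Let $v$ be the total Wu class of $W$. Then $\Sq v=w(W)$, so the right-hand side equals
\[\langle\Sq(v^{-1}z),[W,\partial W]\rangle=\langle z,[W,\partial W]\rangle.\]
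This is zero, since $|z|<\dim W$. Lemma \ref{hit} now gives $\varphi(\omega_\mu)=0$, a contradiction. Hence $\cat(X)=n-2$, and the proof of Theorem \ref{three} is complete.

\end{document}
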